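\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\per}{perm}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Co}{Co}
\newcommand{\rk}{\mathbf{R}}
\newcommand{\prk}{\mathbf{PR}}
\newcommand{\mrk}{\mathbf{MR}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[Product ranks of permanents]{The product rank of the $5\times5$ permanent is sixteen, and the multilinear product rank of large permanents is $2^{d-1}$}
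\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glynn's formula writes the $d\times d$ permanent as a sum of $2^{d-1}$ products of linear forms. It is known to be optimal when every linear form involves a single row, which is the statement that the permanent has tensor rank $2^{d-1}$. Over fields of characteristic zero, we show that it is optimal among all sums of products of linear forms for $d=4,5,6$, so that the product ranks are $8$, $16$, and $32$. For all sufficiently large $d$, we show that it is optimal among all sums of multilinear products, that is, among homogeneous multilinear circuits of depth three.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Bbbk$ is a field of characteristic zero. The \emph{product rank} (or \emph{Chow rank}) $\prk(F)$ of a form $F$ of degree $d$ is the least number of products of $d$ linear forms whose sum is $F$. In algebraic complexity theory, this is the least number of multiplication gates in a homogeneous depth-three circuit for $F$. A product is \emph{multilinear} if no variable occurs in two of its factors. Allowing only such products defines the \emph{multilinear product rank} $\mrk(F)$ of a multilinear form.

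We study these ranks for the permanent
\[
\per_d=\sum_{\sigma\in\mathfrak S_d}x_{1\sigma(1)}\cdots x_{d\sigma(d)},\qquad d\ge2.
\]
Being linear in each row, $\per_d$ is also a tensor in $(\Bbbk^d)^{\otimes d}$. Its \emph{tensor rank} $\rk(\per_d)$ is obtained by allowing only products whose $i$-th factor involves the $i$-th row alone. Glynn's formula \cite{Glynn}, the polarized form of Fischer's identity \cite{Fischer}, reads
\[
\per_d=\frac1{2^{d-1}}\sum_{\substack{\delta\in\{\pm1\}^d\\ \delta_1=1}}\delta_1\cdots\delta_d\prod_{i=1}^d\Big(\sum_{j=1}^d\delta_jx_{ij}\Big).
\]
Consequently
\begin{equation}\label{eq:chain}
\prk(\per_d)\le\mrk(\per_d)\le\rk(\per_d)\le2^{d-1}.
\end{equation}

The last inequality is now known to be an equality. In 2025, Han, Ju, and Kim \cite{HJK} obtained $\rk(\per_4)=8$. In 2026, Han and Song \cite{HS} obtained
\[
\rk(\per_5)=16
\]
by a computer calculation with Koszul flattenings. Later that year, Han, Ju, Kim, Kim, and Sim \cite{HJKKS} proved $\rk(\per_d)=2^{d-1}$ for every $d$ by multigraded apolarity.

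These results do not determine the first two terms of \eqref{eq:chain}. In particular, one cannot replace each product by its part that is linear in every row: for the single multilinear product $\prod_j(\sum_ix_{ij})$, that part is $\per_d$ itself. The partial derivative method of Nisan and Wigderson \cite{NW} gives
\[
\prk(\per_d)\ge\binom d{\lfloor d/2\rfloor},
\]
and in 2016, Ilten and Teitler \cite{IT} proved $\prk(\per_3)=4$. We know of no published determination of $\prk(\per_d)$ or $\mrk(\per_d)$ for any $d\ge4$.

Our first result strengthens the theorem of Han and Song by allowing arbitrary linear forms in the $25$ variables. It also covers the two neighbouring sizes, and the proof needs no computer.

\begin{thmintro}\label{thm:A}
Over fields of characteristic zero, $\prk(\per_4)=8$, $\prk(\per_5)=16$, and $\prk(\per_6)=32$.
\end{thmintro}

The second result is exact for all large $d$. It refers to \emph{regular} products, which are defined in Section~\ref{sec:method} and form a dense open subset of all products.

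\begin{thmintro}\label{thm:B}
For all sufficiently large $d$, we have $\mrk(\per_d)=2^{d-1}$ over fields of characteristic zero. More generally, for such $d$, an expression of $\per_d$ as a sum of products of $d$ linear forms has at least $2^{d-1}$ summands whenever all but at most $2^{d/4}$ of them are multilinear or regular.
\end{thmintro}

Ranestad and Schreyer \cite{RS}, and likewise \cite{HJKKS}, use an element of the apolar ideal as a nonzerodivisor on the coordinate ring of a decomposition. For products of linear forms we use instead the whole space of apolar quadrics, and Sperner's normalized matching inequality takes the place of injectivity. This settles sums of regular products. The inequality fails for other products. For $d\le6$, we show that any failure is paid for by a shortage of partial derivatives. For large $d$, we use a quartic identity among the apolar quadrics to show that a short multilinear expression has very few irregular summands, and these can then be discarded.

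We do not determine $\prk(\per_d)$ for $d\ge7$. Section~\ref{sec:question} explains what is missing.

\section{Apolarity and the normalized matching inequality}\label{sec:method}

Write $b_k=\binom dk$ and $[d]=\{1,\dots,d\}$. The ring $R=\Bbbk[\partial_{ij}]$ acts on $\Bbbk[x_{ij}]$ by differentiation, and subscripts on graded spaces denote degrees. Let $I\subseteq R$ be the ideal generated by the quadrics
\[
\partial_{ij}\partial_{ij'},\qquad \partial_{ij}\partial_{i'j},\qquad \partial_{ij}\partial_{i'j'}-\partial_{ij'}\partial_{i'j},
\]
where the indices need not be distinct.

\begin{lemma}[\cite{Shafiei}]\label{lem:apolar}
We have $I=\Ann(\per_d)$ and $\dim(R/I)_k=b_k^2$. The space $I_k^\perp$ of forms of degree $k$ killed by $I_k$ is spanned by the $k\times k$ subpermanents.
\end{lemma}

\begin{proof}
The generators kill $\per_d$. Modulo $I$, a monomial that repeats a row or a column is zero, and any other monomial is determined by its set of rows and its set of columns. These remaining classes send $\per_d$ to distinct subpermanents, which are linearly independent.
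\end{proof}

For a nonzero product $P=\ell_1\cdots\ell_d$, put $M(P)=R/\Ann(P)$ and $h_k(P)=\dim M(P)_k$. Every derivative of $P$ is a linear combination of subproducts, so $h_k(P)=h_{d-k}(P)\le b_k$. To a decomposition
\begin{equation}\label{eq:dec}
\per_d=P_1+\dots+P_r
\end{equation}
into nonzero products we attach the algebra
\[
N=R\Big/\bigcap_{\nu}\Ann(P_\nu)\ \subseteq\ \bigoplus_\nu M(P_\nu).
\]
The intersection is contained in $I$, and $I$ is generated by $I_2$. Hence
\begin{equation}\label{eq:rec}
\dim N_k=b_k^2+\dim I_2N_{k-2}.
\end{equation}

\begin{lemma}\label{lem:duality}
For $0\le k\le d$, we have $\dim N_k+\dim N_{d-k}\le b_k^2+\sum_\nu h_k(P_\nu)$.
\end{lemma}

\begin{proof}
The pairing $((f_\nu),(g_\nu))\mapsto\sum_\nu f_\nu g_\nu P_\nu$ between $\bigoplus_\nu M(P_\nu)_k$ and $\bigoplus_\nu M(P_\nu)_{d-k}$ is perfect. Its restriction to $N_k\times N_{d-k}$ therefore has rank at least $\dim N_k+\dim N_{d-k}-\sum_\nu h_k(P_\nu)$. This restriction is $(f,g)\mapsto fg\per_d$, which has rank $b_k^2$.
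\end{proof}

To estimate \eqref{eq:rec} one summand at a time, define the \emph{pieces} of a subspace $W\subseteq\bigoplus_\nu M(P_\nu)_k$ by
\[
W^{(\nu)}=\{w_\nu\mid w\in W,\ w_1=\dots=w_{\nu-1}=0\}\subseteq M(P_\nu)_k.
\]
For every subspace $U\subseteq R_j$, we have
\begin{equation}\label{eq:pieces}
\dim W=\sum_\nu\dim W^{(\nu)},\qquad (UW)^{(\nu)}\supseteq U\,W^{(\nu)}.
\end{equation}

Let $B=\Bbbk[y_1,\dots,y_d]/(y_1^2,\dots,y_d^2)$, with basis $y_S=\prod_{a\in S}y_a$ for $S\subseteq[d]$. If the factors of $P$ are linearly independent, as they are when $P$ is multilinear, then the homomorphism
\[
\varphi_P\colon R\to B,\qquad \partial_{ij}\mapsto\sum_{a=1}^d(\partial_{ij}\ell_a)\,y_a
\]
identifies $M(P)$ with $B$. We call $P$ \emph{regular} if its factors are linearly independent and $\varphi_P(I_2)=B_2$. This is an open condition. It holds, for instance, when the factors remain independent after restriction to one row.

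The \emph{density} of a subspace $W\subseteq B_k$ is $\dim W/b_k$, and the density of a family of $k$-sets is its proportion among all $k$-sets. We order monomials by giving the $y_a$ real weights with distinct subset sums, and the \emph{leading monomial} is the heaviest one. The leading monomials of $W$ form a family of $k$-sets with the same density as $W$. If $f$ and $g$ have leading monomials $y_S$ and $y_T$ with $S\cap T=\varnothing$, then $fg$ has leading monomial $y_{S\cup T}$.

\begin{lemma}[normalized matching, \cite{Sperner}]\label{lem:LYM}
If $W\subseteq B_k$ and $k\le d-2$, the density of $B_2W$ is at least that of $W$.
\end{lemma}

\begin{proof}
Let $\cF$ be the family of leading monomials of $W$, and let $\cF'$ consist of the $(k+2)$-sets containing a member of $\cF$. Each member of $\cF'$ is a leading monomial of $B_2W$. For a uniformly random pair $S\subset T$ of sizes $k$ and $k+2$, the densities $\alpha,\alpha'$ of $\cF,\cF'$ satisfy
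\begin{equation}\label{eq:LYM}
\alpha'-\alpha=\Pr(S\notin\cF,\ T\in\cF')\ge0,
\end{equation}
as required.
\end{proof}

The next proposition covers sums of regular products for every $d$, by taking $s=j=0$. It also tolerates some irregular summands.

\begin{proposition}\label{prop:few}
Suppose that exactly $s$ summands of \eqref{eq:dec} are not regular, and that $s\,b_j<\binom{\lfloor d/2\rfloor}{j}^2$ for some $j$. Then $r\ge2^{d-1}$.
\end{proposition}

\begin{proof}
Put $m=\lfloor d/2\rfloor$, and let $K$ be the intersection of the annihilators of the regular summands. We claim that $K_k\subseteq I$ for $k\le d-m$. Otherwise there is $g\in K$ such that $F=g\per_d$ is a nonzero form of degree at least $m$. After further differentiation, we may take the degree to be $m$. Then $F$ is a combination of $m\times m$ subpermanents. Setting the variables outside a suitable submatrix to zero turns it into a nonzero multiple of $\per_m$, so its derivatives of degree $j$ span a space of dimension at least $\binom mj^2$. But $g$ kills the regular summands, so these derivatives lie in the span of $s\,b_j$ subproducts. This contradiction proves the claim.

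By the claim, \eqref{eq:rec} also holds for $\bar N=R/K$ in degrees $k\le d-m$. Since $\bar N$ involves only regular summands, \eqref{eq:pieces} and Lemma~\ref{lem:LYM} give
\[
\frac{\dim\bar N_k}{b_k}\ge b_k+\frac{\dim\bar N_{k-2}}{b_{k-2}}\qquad(2\le k\le d-m).
\]
Thus $\dim N_k\ge\dim\bar N_k\ge b_k(b_k+b_{k-2}+\cdots)$ for $k\le d-m$. Now Lemma~\ref{lem:duality} with $k=m$ yields
\[
r\ge(b_m+b_{m-2}+\cdots)+(b_{d-m}+b_{d-m-2}+\cdots)-b_m=\sum_{k\equiv m\ (2)}b_k=2^{d-1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

For a space $L$ of linear forms, put $Z_k(L)=I_k^\perp\cap\Sym^kL$.

\begin{lemma}\label{lem:Z}
Let $\rho=\dim L\le6$. Then $Z_3(L)=0$, and $\dim Z_2(L)$ is at most $0$, $1$, or $3$ according as $\rho\le3$, $\rho\in\{4,5\}$, or $\rho=6$. In particular, every nonzero quadric in $I_2^\perp$ has rank at least $4$.
\end{lemma}

\begin{proof}
The substitutions $x_{ij}\mapsto\tau^{di+j}x_{ij}$ preserve $I_k^\perp$. As $\tau\to0$, they degenerate $L$ to the span of the variables in a set $E$ of $\rho$ cells. Distinct subpermanents have no monomial in common, so by semicontinuity $\dim Z_k(L)$ is at most the number of $k\times k$ submatrices contained in $E$. A $3\times3$ submatrix needs nine cells. Two distinct $2\times2$ submatrices need at least six cells, and if they use exactly six, these form a $2\times3$ or $3\times2$ submatrix.
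\end{proof}

The following substitute for Lemma~\ref{lem:LYM} holds for all products, including those with dependent or repeated factors.

\begin{lemma}\label{lem:small}
Let $P$ be a nonzero product of $d$ linear forms and let $W\subseteq M(P)_1$. Put $w=\dim W$, $m=\dim I_2W$, and $h=h_3(P)$. Then
\[
m+10-h\ge2w\quad\text{if }d=5,\qquad\qquad 2m+20-h\ge\tfrac{20}3w\quad\text{if }d=6.
\]
\end{lemma}

\begin{proof}
Since $h\le b_3$, we may assume $w\ge1$. Let $L$ be the span of the factors, and put $\rho=\dim L$, $Y=L^*=M(P)_1$, and $z=\dim Z_2(L)$. The algebra $M(P)$ is a quotient of $\Sym Y$, and the image of $I_2$ in $\Sym^2Y$ is $J=Z_2(L)^\perp$. We use two estimates.

The first is
\begin{equation}\label{eq:kappa}
h-m\le\kappa:=\dim(\Sym^3Y/JW)=\dim\{f\in\Sym^3L\mid Wf\subseteq Z_2(L)\}.
\end{equation}
If $w=\rho$, then $\kappa=\dim Z_3(L)=0$.

For the second, choose a basis $x_1,\dots,x_\rho$ of $L$ among the factors and fix a monomial order. The greatest monomial $x^\alpha$ of $P$ is divisible by $x_1\cdots x_\rho$. If the least monomial of $g\in\Sym Y$ is $\partial^\beta$ and $x^\beta$ divides $x^\alpha$, then the greatest monomial of $gP$ is $x^{\alpha-\beta}$. Hence operators with distinct least monomials of this kind are independent in $M(P)$. The least monomials of $W$ form a set $A\subseteq[\rho]$ of size $w$, and those of $J$ are all but $z$ of the quadratic monomials. Call a pair in $[\rho]$ \emph{missing} if its monomial is one of these $z$ exceptions. Call a triple $T$ that meets $A$ \emph{lost} if $T\setminus\{a\}$ is missing for every $a\in T\cap A$. Every other triple meeting $A$ is a least monomial of $JW$, so
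\begin{equation}\label{eq:triples}
m\ge\binom\rho3-\binom{\rho-w}3-\#\{\text{lost triples}\},\qquad \#\{\text{lost triples}\}\le zw.
\end{equation}

\medskip\noindent
\textbf{Case $\rho\le5$ and $w\ge\rho-2$.}
Let $Wf\subseteq Z_2(L)$. If $Wf\ne0$, then $Wf$ is spanned by a single quadric $F$, and a hyperplane of $W$ kills $f$ and hence $F$. So $F$ has rank at most $\rho-w+1\le3$, contrary to Lemma~\ref{lem:Z}. Therefore $\kappa$ is the dimension of the space of cubics in $\rho-w\le2$ variables, and $\kappa\le2(\rho-w)$.

For $d=5$, this gives $m+10-h\ge10-2(\rho-w)\ge2w$. For $d=6$, it gives $2m+20-h\ge20+h-4(\rho-w)$, so it suffices to check $20+h\ge20\rho/3$. This is clear for $\rho\le3$. For $\rho=4,5$, some exponent of $x^\alpha$ is at least two, and counting its cubic divisors gives $h\ge7$ and $h\ge14$, respectively.

\medskip\noindent
\textbf{Case $\rho\le5$ and $w\le\rho-3$.}
Here $(\rho,w)$ is $(4,1)$, $(5,1)$, or $(5,2)$, and \eqref{eq:triples} gives $m\ge2$, $5$, or $7$. As $h\le b_3$, this suffices except when $d=6$ and $(\rho,w)=(4,1)$. In that case $\kappa=20-\dim J\le11$, so $2m+20-h\ge9$.

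\medskip\noindent
\textbf{Case $\rho=6$.}
Now $d=6$ and $h=20$, and we need $m\ge10w/3$. For $w=1,2,3$, \eqref{eq:triples} gives $m\ge7,10,10$. For $w=6$, \eqref{eq:kappa} gives $m=20$.

A lost triple with at least two elements in $A$ is the union of two missing pairs that both meet $A$. There are at most three missing pairs, hence at most three such triples. This gives $m\ge17$ if $w=5$, and also if $w=4$ and the pair $[6]\setminus A$ is not missing. If $w=4$ and that pair is missing, then the four triples containing it are lost, along with at most one other. Then $m\ge15$.
\end{proof}

\begin{thmmain}
Over fields of characteristic zero, $\prk(\per_4)=8$, $\prk(\per_5)=16$, and $\prk(\per_6)=32$.
\end{thmmain}

\begin{proof}
In view of \eqref{eq:chain}, only the lower bounds remain. Consider a decomposition \eqref{eq:dec}. Lemma~\ref{lem:duality} and \eqref{eq:rec} give
\begin{equation}\label{eq:master}
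\sum_\nu h_k(P_\nu)\ge b_k^2+\dim I_2N_{k-2}+\dim I_2N_{d-k-2}.
\end{equation}

\medskip\noindent
\textbf{Case $d=4$.}
Let $L$ be the span of the factors of $P_1$ and $z=\dim Z_2(L)$. Then $\dim I_2N_0\ge h_2(P_1)-z$, so \eqref{eq:master} with $k=2$ gives
\[
6(r-1)\ge36+h_2(P_1)-2z.
\]
By Lemma~\ref{lem:Z}, either $z=0$, or $z=1$ and the factors are independent, in which case $h_2(P_1)=6$. Either way the right side exceeds $36$, so $r\ge8$.

\medskip\noindent
\textbf{Case $d=5$.}
The dimensions of the pieces of $N_1$ add up to $25$. By \eqref{eq:pieces} and Lemma~\ref{lem:small},
\[
\dim I_2N_1+10r-\sum_\nu h_3(P_\nu)\ge50.
\]
With \eqref{eq:master} for $k=3$, we obtain $10r\ge150+\dim I_2N_0$. If $I_2N_0$ were zero, then $I$ would kill $P_1$, making $P_1$ a multiple of $\per_5$. This is impossible because $h_1(P_1)\le5<25$. Hence $r\ge16$.

\medskip\noindent
\textbf{Case $d=6$.}
In the same way, $\dim N_1=36$ gives
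\[
2\dim I_2N_1+20r-\sum_\nu h_3(P_\nu)\ge240.
\]
With \eqref{eq:master} for $k=3$, we obtain $20r\ge640$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

In this section $d$ is large and $t=\lceil d^{1/5}\rceil$. We write $X\lesssim Y$ if $X\le d^CY$ for an absolute constant $C$. The symbol $\eps$ stands for $\exp(-c_0t)$ with an absolute constant $c_0>0$ that may change from one occurrence to the next. In particular, $\eps$ absorbs fixed powers of $d$.

We begin with the cubics that detect irregular products.

\begin{lemma}\label{lem:cubic}
If $P$ is multilinear and not regular, there is $c\in R_3$ such that $cR_1\subseteq I_2^2$ and $\varphi_P(c)$ is a nonzero multiple of a monomial.
\end{lemma}

\begin{proof}
For any rows $i,i_1,i_2$ and columns $j,j_1,j_2$, put $p=\partial_{ij}$, $u_a=\partial_{ij_a}$, $v_a=\partial_{i_aj}$, and $w_{aa'}=\partial_{i_aj_{a'}}$. The cubic $c=p^2w_{11}-2pu_1v_1$ satisfies
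\begin{align*}
c\,w_{22}={}&(pw_{11}-u_1v_1)(pw_{22}-u_2v_2)-(u_1u_2)(v_1v_2)\\
&+(pv_2)(u_2w_{11}-u_1w_{12})+(pu_1)(v_2w_{12}-v_1w_{22}).
\end{align*}
Every quadric in parentheses belongs to $I_2$. Since $w_{22}$ is an arbitrary variable, $cR_1\subseteq I_2^2$.

As $P$ is multilinear, $\varphi=\varphi_P$ sends each variable to a multiple of some $y_a$. Thus $\varphi(c)=-2\varphi(pu_1v_1)$ is a multiple of a monomial. Suppose that it vanishes for all choices of indices. Given $a\ne a'$, let $x_{ij}$ occur in $\ell_a$ and $x_{i'j'}$ in $\ell_{a'}$. If $\varphi(\partial_{ij'}\partial_{i'j})=0$, then the quadric $\partial_{ij}\partial_{i'j'}-\partial_{ij'}\partial_{i'j}$ shows that $y_ay_{a'}\in\varphi(I_2)$. Otherwise $\varphi(\partial_{ij'}\partial_{i'j})$ is killed by both $y_a$ and $y_{a'}$, so it is a nonzero multiple of $y_ay_{a'}$. Then $x_{ij'}$ or $x_{i'j}$ occurs in $\ell_{a'}$. That variable shares a row or a column with $x_{ij}$, and again $y_ay_{a'}\in\varphi(I_2)$. So $P$ is regular, a contradiction.
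\end{proof}

The next three lemmas show that, away from the extreme degrees, multilinear products behave almost like regular ones.

\begin{lemma}\label{lem:graph}
If $P$ is multilinear, there are weights on the $y_a$ and a connected graph $G$ on $[d]$ with the following properties.
\begin{enumerate}
\item For each edge $e$ of $G$, there is $q_e\in I_2$ such that $\varphi_P(q_e)$ has leading term $y_e$.
\item The set $[d]$ has a partition into cliques of $G$, called \emph{blocks}, with sizes between $t$ and $2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the cell $(i,j)$ the weight $di+j$. Identify $a\in[d]$ with the lightest cell occurring in $\ell_a$, and give $y_a$ the weight of that cell, slightly perturbed to make subset sums distinct. The resulting $d$ distinct cells are the edges of a bipartite graph $E$ on the rows and columns. Join two of them in $G$ unless they are opposite edges of a $4$-cycle of $E$. Cells that share a row or a column are joined, and so are cells in different components of $E$. Hence $G$ is connected.

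Let $e=\{(i,j),(i',j')\}$ be an edge of $G$. If the cells share a row or a column, take $q_e$ to be a multiple of $\partial_{ij}\partial_{i'j'}$. Otherwise take a multiple of $\partial_{ij}\partial_{i'j'}-\partial_{ij'}\partial_{i'j}$. Before perturbation, $\varphi_P$ never increases the weight of a variable, and it kills or strictly lowers each variable outside $E$. One of $(i,j')$ and $(i',j)$ is outside $E$, so $y_e$ is the leading monomial. This proves (1).

Call a vertex of $E$ \emph{large} if its degree is at least $2t$. Using Euler tours, orient $E$ so that each vertex has outdegree at least half its degree, rounded down. Assign each cell with a large endpoint to such an endpoint, preferring its tail. Every large vertex receives at least $t$ cells. These form a clique of $G$, which we split into blocks of sizes in $[t,2t)$.

Each remaining cell lies in fewer than $4t^2$ four-cycles, so it has fewer than $4t^2$ non-neighbours in $G$. While at least $4t^3$ such cells remain, we can greedily extract a further block of size $t$. At the end there are at least $(d-4t^3)/2t>4t^3+4t^2$ blocks. Hence the fewer than $4t^3$ leftover cells can be added to distinct blocks, each to a block containing none of its non-neighbours.
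\end{proof}

A finite ranked poset has the \emph{normalized matching property} if the upper shadow of any subset of a level occupies at least as large a proportion of the next level. We use the theorem of Harper \cite{Harper} and Hsieh--Kleitman \cite{HK}: if two such posets have the normalized matching property and log-concave level sizes, then so does their product.

\begin{lemma}\label{lem:parity}
Let a set of size $n\le d$ be partitioned into $g$ blocks of size at least $t$, and let $0.02n\le k\le0.98n$.
\begin{enumerate}
\item For a random $k$-subset, the parities of its intersections with the blocks take each of the $2^{g-1}$ values compatible with $k$ with probability $(1\pm\eps)2^{1-g}$.
\item If also $k+2\le0.98n$, then adding two elements of a common block, in all possible ways, to the members of a family of $k$-sets of density $\alpha$ gives a family of density at least $\alpha-\eps$.
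\end{enumerate}
\end{lemma}

\begin{proof}
The number of $k$-subsets with prescribed parities is
\[
2^{-g}\sum_U\pm[z^k](1-z)^{|U|}(1+z)^{n-|U|},
\]
where $U$ runs over unions of blocks. The empty and the full union each contribute $\binom nk$ to the sum. For any other $U$, put $m=\min(|U|,n-|U|)$, $p=k/n$, and $\tau=p/(1-p)$. The coefficient has absolute value at most
\[
\tau^{-k}(1+\tau^2)^m(1+\tau)^{n-2m}=\frac{(p^2+(1-p)^2)^m}{p^k(1-p)^{n-k}}\le0.97^m(n+1)\binom nk.
\]
The sum of $0.97^m$ over these $U$ is at most $2((1+0.97^t)^g-1)\le\eps$. This proves (1).

The subsets of one block with a fixed parity form a ranked poset under inclusion. Its level sizes are log-concave, and it has the normalized matching property by the argument for \eqref{eq:LYM}. By the product theorem, the subsets with a prescribed vector of parities have the normalized matching property. Summing over parity vectors and using (1) gives (2).
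\end{proof}

\begin{lemma}\label{lem:strict}
Let $P$ be multilinear or regular, let $0.03d\le k\le0.97d$, and let $W\subseteq M(P)_k=B_k$ have density $\alpha$. Then $I_2W$ has density at least
\[
\alpha+d^{-C}\alpha(1-\alpha)-\eps
\]
for an absolute constant $C$. If $P$ is regular, the term $\eps$ can be omitted.
\end{lemma}

\begin{proof}
Suppose first that $P$ is multilinear, and take $G$ from Lemma~\ref{lem:graph}. Let $\cF$ be the family of leading monomials of $W$. Let $\cF'$ consist of the disjoint unions of a member of $\cF$ and an edge of $G$, and let $\alpha'$ be its density. The density of $I_2W$ is at least $\alpha'$, and $\alpha'\ge\alpha-\eps$ by Lemma~\ref{lem:parity}. Call a family of $k$-sets \emph{sparse} if its density is $\lesssim\max(\alpha'-\alpha,0)+\eps$.

\medskip\noindent
\textbf{Step 1.} \emph{For each pair $e$ inside a block $Q$, the sets $S\notin\cF$ with $S\cup e\in\cF'$ form a sparse family.}

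Put $q=|Q|$. Let $\pi_j$ and $\pi'_j$ be the proportions of $k$-sets and $(k+2)$-sets that meet $Q$ in $j$ elements, and let $\alpha_j$ and $\alpha'_j$ be the relative densities of $\cF$ and $\cF'$ among them. Lemma~\ref{lem:parity} on $[d]\setminus Q$ gives $\alpha'_j\ge\alpha_j-\eps$. For $j\le q-2$, we also have
\[
\alpha'_{j+2}=\alpha_j+\xi_j,\qquad \xi_j=\Pr(S\notin\cF,\ S\cup f\in\cF'),
\]
where $S$ is a random $k$-set with $|S\cap Q|=j$ and $f$ is a random pair in $Q\setminus S$.

The ratios
\[
\lambda_j=\frac{\pi'_j}{\pi_j}=\frac{(k+1)(k+2)}{(k+1-j)(k+2-j)}\cdot\frac{(d-k-q+j)(d-k-q+j-1)}{(d-k)(d-k-1)}
\]
satisfy $\lambda_j=1+O(q/d)$ and $\lambda_{j+1}-\lambda_j\ge1/d$. For $0\le j\le q-2$, put
\begin{equation}\label{eq:psi}
\psi_j=\sum_{i\le j,\ i\equiv j\ (2)}\pi_i(1-\lambda_i)=\sum_{i>j,\ i\equiv j\ (2)}\pi_i(\lambda_i-1)\pm\eps,
\end{equation}
where the second equality follows from Lemma~\ref{lem:parity}(1). Put $\psi_j=0$ for all other $j$. We claim that
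\[
d^{-5}\pi_j-\eps\le\psi_j\le\pi_j+\eps\qquad(0\le j\le q-2).
\]
If $\lambda_j\le1-1/d$, the first sum in \eqref{eq:psi} is at least $\pi_j/d$. Otherwise $\lambda_{j+2}\ge1+1/d$, and the second sum is at least $\pi_{j+2}/d\ge d^{-5}\pi_j$. For the upper bound, the sequence $(\pi_i)$ is unimodal, so in one of the two sums every $\pi_i$ is at most $\pi_j$. That sum is $O(q^2/d)\pi_j$, and $q^2=o(d)$.

Since $\pi'_j=\pi_j-\psi_j+\psi_{j-2}\pm\eps$ for all $j$, we obtain
\[
\alpha'\ge\sum_{j\le q}(\pi_j-\psi_j)\alpha'_j+\sum_{j\le q-2}\psi_j\alpha'_{j+2}-\eps\ \ge\ \alpha+d^{-5}\sum_{j\le q-2}\pi_j\xi_j-\eps.
\]
The family in question has density at most $q^2\sum_j\pi_j\xi_j$, so it is sparse.

\medskip\noindent
\textbf{Step 2.} \emph{For every $\sigma\in\mathfrak S_d$, the symmetric difference $\cF\triangle\sigma\cF$ is sparse.}

For distinct $u,v\in[d]$, put
\[
\cE(u,v)=\{S\in\cF\mid u\in S,\ v\notin S,\ (S\setminus\{u\})\cup\{v\}\notin\cF\}.
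\]
Suppose that $z\ne u$ lies in the block of $u$ and is adjacent to $v$. If $S\in\cE(u,v)$ avoids $z$, then $S'=(S\setminus\{u\})\cup\{v\}$ is not in $\cF$, whereas $S'\cup\{u,z\}=S\cup\{v,z\}$ is in $\cF'$. By Step 1,
\begin{equation}\label{eq:helper}
\{S\in\cE(u,v)\mid z\notin S\}\text{ is sparse.}
\end{equation}
The $k$-sets containing $t-2$ given elements have density at most $\eps$. Thus, when $u$ and $v$ lie in the same block, varying $z$ in that block shows that $\cE(u,v)$ is sparse. This proves Step 2 for transpositions inside blocks. By the triangle inequality, it holds for every permutation that preserves each block.

Now let $G$ have an edge between distinct blocks $Q$ and $Q'$. Then \eqref{eq:helper} holds for some distinct $u,z\in Q$ and some $v\in Q'$. Applying block-preserving permutations, which change $\cF$ only by sparse families, we get \eqref{eq:helper} for all such $u,z,v$. Varying $z$ shows that $\cE(u,v)$ is sparse, and by symmetry so is $\cE(v,u)$. Hence Step 2 holds for the transposition along every edge of $G$. As $G$ is connected, every permutation is a product of at most $d^2$ of these, and Step 2 follows.

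\medskip
The average density of $\cF\triangle\sigma\cF$ over all $\sigma$ is $2\alpha(1-\alpha)$. So $\alpha(1-\alpha)\lesssim\max(\alpha'-\alpha,0)+\eps$. Together with $\alpha'\ge\alpha-\eps$, this is the assertion.

If $P$ is regular, take $G$ to be complete. By \eqref{eq:LYM}, we have $\alpha'\ge\alpha$, and Step 1 holds for every pair $e$ with no $\eps$. Then \eqref{eq:helper} holds for all distinct $u,v,z$, and each $S\in\cE(u,v)$ avoids some $z\ne v$. The argument concludes in the same way, with no $\eps$.
\end{proof}

We also need to know that a subspace which grows little under $I_2$ grows little under $I_2^2$, in the spirit of Pl\"unnecke's inequality for sumsets \cite{Plunnecke}. For subspaces $W,W'$ of an $R$-module with $I_2W\subseteq W'$, let $\Co(W,W')$ be the cokernel of
\[
\textstyle\bigwedge^2I_2\otimes W\to I_2\otimes W',\qquad (q\wedge q')\otimes w\mapsto q\otimes q'w-q'\otimes qw.
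\]
Multiplication maps $\Co(W,W')$ onto $I_2W'$.

\begin{lemma}\label{lem:co}
If $P$ is multilinear or regular and $0.03d\le k\le0.97d$, then $\dim\Co(M(P)_k,M(P)_{k+2})\le b_{k+4}$.
\end{lemma}

\begin{proof}
Take $G$ and the $q_e$ as in Lemma~\ref{lem:graph}, with $G$ complete if $P$ is regular. Any $k$ vertices contain an edge, since $k>d/t$. Comparing leading monomials gives $B_{k+2}=\sum_eq_eB_k$. The defining relations then show that the cokernel is spanned by the elements $q_e\otimes y_S$ with $|S|=k+2$. Give such an element the weight of $y_e$ plus the weight of $y_S$. Modulo elements of smaller weight, the relations imply
\[
q_e\otimes y_fy_U\equiv q_f\otimes y_ey_U\qquad(|U|=k).
\]
If $e$ meets $S$, choose an edge $f\subseteq S\setminus e$ and take $U=S\setminus f$. This gives $q_e\otimes y_S\equiv0$. If $e$ and $f$ are disjoint edges in a $(k+4)$-set $T$, we get $q_e\otimes y_{T\setminus e}\equiv q_f\otimes y_{T\setminus f}$. The same holds for any two edges in $T$, because both are disjoint from a third. By induction on weight, one generator for each $T$ suffices.
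\end{proof}

\begin{thmmain}
For all sufficiently large $d$, we have $\mrk(\per_d)=2^{d-1}$ over fields of characteristic zero. More generally, for such $d$, an expression of $\per_d$ as a sum of products of $d$ linear forms has at least $2^{d-1}$ summands whenever all but at most $2^{d/4}$ of them are multilinear or regular.
\end{thmmain}

\begin{proof}
By \eqref{eq:chain}, it suffices to prove the second assertion. Suppose that \eqref{eq:dec} is such an expression with $r<2^{d-1}$. Call a summand \emph{exceptional} if it is neither multilinear nor regular. Let $s$ be the number of irregular summands, including the exceptional ones, and put $\eta=2^{d/4}+\eps s$. We will show that $s\lesssim\eta$.

Put $k_0=\lceil0.04d\rceil$ and $k_1=\lfloor0.96d\rfloor$. Sums over $k$ run from $k_0$ to $k_1$. Define numbers in $[0,1]$ by
\[
\alpha_k^\nu=\frac{\dim N_k^{(\nu)}}{b_k},\qquad
\beta_k^\nu=\frac{\dim(I_2N_k)^{(\nu)}}{b_{k+2}},\qquad
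\gamma_k^\nu=\frac{\dim(I_2^2N_k)^{(\nu)}}{b_{k+4}}.
\]

\medskip\noindent
\textbf{Step 1.} \emph{Most pieces are almost zero or almost full.}

Equation \eqref{eq:rec} says that $\sum_\nu\alpha^\nu_{k+2}=b_{k+2}+\sum_\nu\beta^\nu_k$. Summing over $k$ gives
\begin{equation}\label{eq:slack}
\sum_{k,\nu}(\beta_k^\nu-\alpha_k^\nu)+\sum_\nu(\alpha_{k_0}^\nu+1-\alpha_{k_1+1}^\nu)\le2r-\sum_kb_{k+2}\le2^{d/4}.
\end{equation}
The last inequality uses $2r<2^d$ and $H(0.04)<0.243$, where $H$ is the binary entropy. By \eqref{eq:pieces} and Lemma~\ref{lem:strict}, we have $\beta_k^\nu-\alpha_k^\nu\ge d^{-C}\alpha_k^\nu(1-\alpha_k^\nu)$ up to an error. This error is $0$ for regular summands, at most $\eps$ for the other multilinear ones, and at most $2$ for exceptional ones. The errors add up to $\lesssim\eta$, so \eqref{eq:slack} implies
\begin{equation}\label{eq:tight}
\sum_{k,\nu}\big(|\beta_k^\nu-\alpha_k^\nu|+\min(\alpha_k^\nu,1-\alpha_k^\nu)\big)+\sum_\nu(\alpha_{k_0}^\nu+1-\alpha_{k_1+1}^\nu)\lesssim\eta.
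\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{Multiplication by $I_2^2$ hardly changes the densities.}

The map defining $\Co(N_k,I_2N_k)$ is block triangular with respect to the pieces. Hence
\[
\sum_\nu\gamma_k^\nu\le\frac{\dim\Co(N_k,I_2N_k)}{b_{k+4}}\le\sum_\nu\theta_k^\nu,\qquad
\theta_k^\nu=\frac{\dim\Co\big(N_k^{(\nu)},(I_2N_k)^{(\nu)}\big)}{b_{k+4}}.
\]
Since $\dim I_2\le d^4$, we always have $\theta_k^\nu\lesssim\beta_k^\nu$. If $P_\nu$ is not exceptional, compare the $\nu$-th map with the one in Lemma~\ref{lem:co}. Its target is no larger, and its rank is smaller by at most $d^8(1-\alpha_k^\nu)b_k$. Therefore $\theta_k^\nu-1\lesssim1-\alpha_k^\nu$. Using the first bound when $\alpha_k^\nu\le1/2$ and the second otherwise, we get
\[
\theta_k^\nu-\alpha_k^\nu\lesssim|\beta_k^\nu-\alpha_k^\nu|+\min(\alpha_k^\nu,1-\alpha_k^\nu).
\]
Exceptional summands have $\theta_k^\nu\lesssim1$. So \eqref{eq:tight} gives $\sum_{k,\nu}(\gamma_k^\nu-\alpha_k^\nu)\lesssim\eta$. On the other hand, two applications of Lemma~\ref{lem:strict} give $\gamma_k^\nu\ge\alpha_k^\nu$, up to errors of the same kind as in Step 1. It follows that
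\begin{equation}\label{eq:gamma}
\sum_{k,\nu}|\gamma_k^\nu-\alpha_k^\nu|\lesssim\eta.
\end{equation}

\medskip\noindent
\textbf{Step 3.} \emph{There are few irregular summands.}

Let $P_\nu$ be multilinear and irregular, and let $\Delta_\nu$ be its total contribution to the left sides of \eqref{eq:tight} and \eqref{eq:gamma}. We claim that $1\lesssim\Delta_\nu$. This is clear if $\alpha^\nu_{k_0}\ge1/2$ or $\alpha^\nu_{k_1+1}<1/2$. Otherwise there is $k\in[k_0,k_1]$ with $\alpha_k^\nu<1/2\le\alpha^\nu_{k+1}$, and then
\[
\gamma_k^\nu\le\Delta_\nu,\qquad 1-\alpha_{k+1}^\nu\le\Delta_\nu.
\]
Take the cubic $c$ given by Lemma~\ref{lem:cubic} for $P_\nu$. Since $N_{k+1}=R_1N_k$, we have $cN_{k+1}\subseteq I_2^2N_k$, and hence $cN_{k+1}^{(\nu)}\subseteq(I_2^2N_k)^{(\nu)}$. Multiplication by $c$ from $B_{k+1}$ to $B_{k+4}$ has rank $\binom{d-3}{k+1}\ge0.04^3\,b_{k+4}$. Thus
\[
\gamma_k^\nu\ge0.04^3-d^3(1-\alpha^\nu_{k+1}),
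\]
which proves the claim.

Summing over $\nu$ and adding the exceptional summands gives $s\lesssim2^{d/4}+\eps s$. As $\eps$ decays faster than any power of $d$, we conclude that $s\lesssim2^{d/4}$. For $j=\lfloor d/7\rfloor$, however,
\[
\binom{\lfloor d/2\rfloor}{j}^2\Big/\,b_j=2^{(H(2/7)-H(1/7)+o(1))d},\qquad H(2/7)-H(1/7)>0.27.
\]
So Proposition~\ref{prop:few} applies and gives $r\ge2^{d-1}$, a contradiction.
\end{proof}

\section{On $\prk(\per_d)$ for $d\ge7$}\label{sec:question}

The proof of Theorem~\ref{thm:A} stops at $d=6$ because, from $d=7$ on, \eqref{eq:master} calls for an analogue of Lemma~\ref{lem:small} in degrees two and higher. The proof of Theorem~\ref{thm:B} depends on the graph of Lemma~\ref{lem:graph}, and we have no substitute for it for products that are neither multilinear nor regular. We have also not computed the threshold for $d$ in that theorem.

Theorem~\ref{thm:B} does show that, for large $d$, saving even one product in Glynn's formula would take more than $2^{d/4}$ summands of this remaining kind. Together with Theorem~\ref{thm:A}, this suggests that no saving is possible.

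\begin{question}
Is $\prk(\per_d)=2^{d-1}$ for every $d\ge7$?
\end{question}

\end{document}
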